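\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FI}{\mathsf{FI}}
\newcommand{\FJ}{\mathsf{FJ}}
\newcommand{\VI}{\mathsf{VI}}
\newcommand{\VIC}{\mathsf{VIC}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\op}{\mathrm{op}}
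\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\title[Generators and relations for tails]{Generators and relations for the tails of $\FI$-modules and their linear analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patzt and Wiltshire-Gordon identified the tails of $\FI$-modules presented in finite degree with modules over a category whose morphisms are infinite series. We replace that category by two families of operators and three quadratic relations, and we remove the finiteness hypothesis. We then prove the corresponding theorem, again by generators and relations, for $\VI$ over any finite ring and for $\VIC$ and the symplectic, orthogonal and unitary categories over a finite field. In these cases it holds exactly when the order of the ring or field is invertible in the coefficients.
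\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $R$. A \emph{module} over a category is a functor from it to $R$-modules, and the basic example in representation stability is the category $\FI$ of finite sets and injections \cite{CEF}. A module is \emph{torsion} if each of its elements is killed by some morphism. By the category of \emph{tails} we mean the Serre quotient of all modules by the torsion modules.

Over $\Q$, Sam--Snowden \cite{SS} showed that finitely generated $\FI$-tails are equivalent to $\FI$-modules of finite length. For general $R$, Patzt--Wiltshire-Gordon \cite{PW} introduced the \emph{tail invariants} $M\otimes_\FI\Xi(A)$ of an $\FI$-module $M$. Here $A$ is a finite set, and $\Xi(A)_S$ is free on the pairs consisting of an injection $A\to S$ and an ordering of the rest of $S$. They defined $\FJ$ to be the category of all natural maps between the $\Xi(A)$, and $\FJ_{\le d}$ to be the same category formed using only sets of size at most $d$. Their main theorem is the following.

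\begin{thm}[{\cite[Theorems B and C]{PW}}]\label{thm:PW}
Tail invariants give an equivalence from $\FI$-modules presented in finite degree, modulo those supported in finite degree, to the union over $d$ of the categories of $\FJ_{\le d}$-modules.
\end{thm}

A morphism of $\FJ$ is described in \cite{PW} as an infinite series of shuffles and Lie brackets, and two such series are composed by multiplying in the group ring of every symmetric group. Our first theorem says which relations these operators satisfy, and it applies to all $\FI$-modules.

A \emph{word} on a finite set $I$ is an ordering of $I$. Let $\Lie(I)$ be the module of linear combinations $x=\sum_v x_v v$ of words on $I$ that are Lie polynomials.

\begin{defn}\label{defn:SL}
A \emph{shuffle--Lie module} is a functor $W$ from finite sets and bijections to $R$-modules, together with maps
\[
u_w\colon W_A\to W_{A\sqcup I}\quad(w\text{ a word on }I),\qquad
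\partial_x\colon W_{A\sqcup I}\to W_A\quad(x\in\Lie(I),\ |I|\ge2).
\]
They are natural for bijections of $A$ and $I$, the map $\partial_x$ is linear in $x$, and $u_\emptyset=\id$. For subscripts on disjoint alphabets we require
\begin{align}
u_vu_w&=\sum_{z\text{ a shuffle of $v$ and $w$}}u_z,\label{eq:S1}\\
\partial_x\partial_y-\partial_y\partial_x&=\partial_{[x,y]},\label{eq:S2}\\
u_w\partial_x-\partial_xu_w&=\sum_v x_v\,u_{w''}\,\sigma_v.\label{eq:S3}
\end{align}
In \eqref{eq:S3}, $x\in\Lie(I)$ and $w=w'w''$ with $w'$ of length $|I|$, and $\sigma_v$ is the bijection that fixes $A$ and carries $v$ to $w'$. The right side is zero if $w$ has fewer than $|I|$ letters. We call $W$ \emph{locally nilpotent} if each element is killed by $u_w$ for all sufficiently long $w$.
\end{defn}

\begin{athm}\label{thm:FI}
For every commutative ring $R$, the functor $M\mapsto M\otimes_\FI\Xi(-)$ induces an equivalence from the category of all $\FI$-tails to the category of locally nilpotent shuffle--Lie modules. The $\FJ_{\le d}$-modules are the shuffle--Lie modules that vanish on sets of size greater than $d$.
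\end{athm}

Operators of every length are needed in both families; see Proposition~\ref{prop:minimal}.

\begin{ex}\label{ex:quadratic}
A quadratic tail ($d=2$) consists of $R$-modules $W_0,W_1,W_2$, an involution $s$ of $W_2$, and maps
\[
W_0\xrightarrow{u}W_1\xrightarrow{u'}W_2,\qquad v\colon W_0\to W_2,\qquad \partial\colon W_2\to W_0
\]
such that $u'u=(1+s)v$, $\partial s=-\partial$, $u\partial=0$ and $v\partial=1-s$. This presents the ring of rank $12$ displayed in \cite{PW}.
\end{ex}

\subsection{Tails over linear categories}

Theorem~\ref{thm:FI} is one case of a more general result. Let $\C$ be one of the following categories.
\begin{enumerate}
\item[(i)] The category $\FI$.
\item[(ii)] Finite modules over a finite ring $\Lambda$, with injective homomorphisms.
\item[(iii)] Finite $\Lambda$-modules carrying a possibly degenerate form of a fixed type, with injective homomorphisms that preserve the form. Either $\Lambda$ is a finite field $\F$ and the type is alternating or quadratic, or $\Lambda$ is $\F\times\F$ or the quadratic extension of $\F$ and the type is Hermitian.
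\end{enumerate}
Put $q=1$ in case (i) and $q=\#\Lambda$ otherwise. Let $\D\subseteq\C$ be a full subcategory that is \emph{cofinal}, meaning that every object of $\C$ maps to an object of $\D$.

The usual categories of \cite{PS} arise this way. Let $\Lambda^*=\Hom_\Z(\Lambda,\Q/\Z)$. The functor $\Lambda^*\otimes_\Lambda-$ identifies the category $\VI(\Lambda)$ of free modules and split injections with a cofinal subcategory in (ii). In (iii), the nondegenerate objects form the symplectic category $\SI$, its orthogonal and unitary analogues, and, when $\Lambda=\F\times\F$, the category $\VIC$.

In Section~\ref{sec:operators} we define $\C^\op$-modules $\Xi(A)$, using labeled composition series in place of orderings. We also define a category $\J$ with the same objects as $\C$. It is generated by raising and lowering operators, subject to two product rules and one commutation rule (Definition~\ref{defn:J}). A $\J$-module is \emph{locally nilpotent} if each element is killed by all raising operators with sufficiently large target.

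\begin{athm}\label{thm:main}
The functor
\[
M\longmapsto M\otimes_\D\Xi(-)
\]
induces an equivalence from the category of $\D$-tails to the category of locally nilpotent $\J$-modules if and only if $q$ is invertible in $R$. In that case, the inverse sends $W$ to the tail of $S\mapsto\Hom_\J(\Xi(-)_S,W)$.
\end{athm}

\begin{cor}\label{cor:simple}
Suppose that $q$ is invertible in $R$.
\begin{enumerate}
\item The tails of modules presented in finite degree correspond to the $\J$-modules that vanish on all sufficiently large objects.
\item If $R$ is a field, the tail of a finitely generated $\D$-module has finite length. Simple tails are classified by isomorphism classes of pairs $(A,\rho)$, where $A\in\C$ and $\rho$ is a simple $R\Aut(A)$-module.
\end{enumerate}
\end{cor}

\subsection{The high degrees of a $\VI$-module}

The same method gives a $q$-analogue of the direct sum decomposition in \cite[Theorem A]{PW}. Write $\VI=\VI(\F_q)$.

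\begin{athm}\label{thm:VI}
Suppose that $q$ is invertible in $R$. There are exact functors $A_0,A_1,\dots$ from $\VI$-tails to $R$-modules such that every $\VI$-module $M$ presented in degrees $\le d$ satisfies
\[
M_n\cong\bigoplus_{\ell=0}^d A_\ell(M)^{\oplus\binom n\ell_q-\binom n{\ell-1}_q}\qquad\text{for all }n\ge2d.
\]
\end{athm}

The range for $\FI$ in \cite{PW} is $n\ge 2d-1$. We do not settle the case $n=2d-1$ for $\VI$. We also do not treat forms over finite rings other than those in (iii).

\subsection{Earlier work and method}

For $\VI$ over a field of characteristic zero, Gan--Li--Xi \cite{GLX} proved the analogue of the Sam--Snowden equivalence. Over fields of characteristic prime to $q$, Corollary~\ref{cor:simple}(2) for $\FI$ and $\VI$ is contained in work of Nagpal \cite{Na}. Ganapathy \cite{Ga} recently reproved this and showed that tails of bounded degree have enough injectives of finite length. In characteristic zero, finite length can also be obtained by approximating with finite groups \cite{YBK}. Arro \cite{Ar} gave a homotopical version of the Sam--Snowden theorem under a Tate vanishing hypothesis. We know of no earlier presentation of $\FJ$, and no earlier analogue of Theorem~\ref{thm:PW} over general coefficient rings in cases (ii) and (iii).

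For $\FI$, the modules $\Xi(A)$, the two kinds of operators and the additive description of $\FJ$ all come from \cite{PW}. Our proof of the equivalence is different from theirs, and uses neither their Catalan basis nor Isbell's exactness theorem. We show that the $\Xi(A)$ and the module of embeddings into an infinite object share an extension property, which makes each a summand of a sum of the others. The Gabriel--Popescu theorem then applies. This strategy is modeled on tilting theory and Ringel duality \cite{Ri,BS}. Our commutation rule is a relative of the Heisenberg product of \cite{AFM}.

\section{Notation and background}\label{sec:notation}

We assume that $q$ is invertible in $R$, except in Section~\ref{sec:necessary}. The definitions of $\Xi$ and $\J$, and Proposition~\ref{prop:relations}, do not use this. Maps are composed from right to left.

\textbf{Objects.} Subobjects in $\C$ are subsets or submodules, with the restricted form. For $X\subseteq S$, we write $S/X$ for the quotient module, which carries no form. For sets, $S/X$ means the complement and $X+X'$ the union. We identify $(X+X')/X$ with $X'/(X\cap X')$. The \emph{length} $|S|$ is the size of a set or the composition length of a module. There are finitely many isomorphism classes of each length. The \emph{average} of a finite set is its sum divided by its cardinality. We take averages only when the cardinality divides a power of $q$.

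\textbf{Forms.} In case (iii), a sesquilinear map $\beta\colon S\times S\to\Lambda$ gives a form $[\beta]$. According to the type, it is $\beta(s,t)-\beta(t,s)$, or $\beta(s,s)$, or $\beta(s,t)+\overline{\beta(t,s)}$. Every form arises this way. We write $\langle-,-\rangle$ for a form, or for its polarization in the quadratic case, and \emph{nondegenerate} refers to this pairing.

Let $Q^\vee$ be the conjugate-linear dual of $Q$. The hyperbolic space $H(Q)=Q\oplus Q^\vee$ carries the nondegenerate form coming from $((c,y),(c',y'))\mapsto y(c')$. Its pullback along a map $(\pi,y)\colon S\to H(Q)$ is $[\beta_y]$, where $\beta_y(s,t)=y(s)(\pi t)$. For fixed $\pi$,
\begin{equation}\label{eq:hyp}
\{[\beta_y]: y\in\Hom(S,Q^\vee)\}=\{\text{forms on $S$ that vanish on }\ker\pi\}.
\end{equation}
Indeed, the $\beta_y$ are the sesquilinear maps that vanish on $S\times\ker\pi$. If $[\beta]$ vanishes on $\ker\pi$, write $S=\ker\pi\oplus S'$. Without changing $[\beta]$, we may discard the block of $\beta$ on $\ker\pi\times\ker\pi$ and move the block on $S'\times\ker\pi$ across the diagonal.

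\textbf{The infinite object.} In the three cases, let $\Omega$ be a countably infinite set, a countably infinite direct sum of copies of the injective cogenerator $\Lambda^*$, or a countably infinite orthogonal sum of copies of $H(\Lambda)$. Every $S\in\C$ embeds in $\Omega$, and $G=\Aut(\Omega)$ is transitive on $\Emb(S,\Omega)$. In case (ii) this follows from uniqueness of injective hulls and the Krull--Schmidt theorem. In case (iii) it follows from \eqref{eq:hyp} and Witt's extension theorem. Consequently, $\Omega$ is the union of a chain $S_1\subseteq S_2\subseteq\cdots$ of copies of objects of $\D$.

\textbf{Modules.} For a $\C^\op$-module $Z$ and $X\subseteq S$, the restriction of $z\in Z_S$ is written $z|_X$. Put
\[
L_SZ=\lim_{X\subsetneq S}Z_X,\qquad N_SZ=\ker(Z_S\to L_SZ).
\]
We write $\Hom_{\le d}$ for maps of modules defined only on the objects of length at most $d$. Let
\[
Y(S)=R\,\C(-,S),\qquad Y=R\Emb(-,\Omega)=\colim_nY(S_n).
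\]
The functor tensor product satisfies $M\otimes_\D Y(S)=M_S$ for $S\in\D$, so $M\otimes_\D Y=\colim M_{S_n}$. By transitivity, any morphism out of $S_n$ can be composed with a further one to give an inclusion $S_n\subseteq S_m$. Hence
\begin{equation}\label{eq:torsion}
M\text{ is torsion}\iff M\otimes_\D Y=0.
\end{equation}

We use the Gabriel--Popescu theorem in its form for a family of generators.

\begin{thm}[see \cite{Ku}]\label{thm:GP}
Let $\W$ be a Grothendieck category and $\mathcal U$ a small full subcategory whose objects generate $\W$. The functor $W\mapsto\Hom(-,W)$ from $\W$ to additive functors $\mathcal U^\op\to\mathsf{Ab}$ is fully faithful and has an exact left adjoint. This adjoint induces an equivalence from the Serre quotient by its kernel to $\W$.
\end{thm}

\section{Operators on tail invariants}\label{sec:operators}

In this section we construct $\J$ and show that it accounts for all natural maps between tail invariants in any finite range of lengths.

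\subsection{Flags}

Fix a representative of each isomorphism class of simple modules. A \emph{flag} on a module $Q$ is a composition series $(Q_i)$, together with an isomorphism from each $Q_i/Q_{i-1}$ to its representative. A flag on a set is a word. Let $F(Q)$ be the free $R$-module on the flags on $Q$.

A flag $b$ induces a flag $b|_{X/X'}$ on every subquotient. We take the filtration $((Q_i\cap X)+X')/X'$ and omit repetitions; each nonzero step is canonically isomorphic to the corresponding $Q_i/Q_{i-1}$. By the modular law, passing to subquotients is transitive. Flags $a$ on $X$ and $b$ on $Q/X$ concatenate to a flag $a\cdot b$ on $Q$. For $T\subseteq Q$ we have
\begin{equation}\label{eq:concat}
(a\cdot b)|_T=a|_{T\cap X}\cdot b|_{(T+X)/X},\qquad
(a\cdot b)|_{Q/T}=a|_{X/(T\cap X)}\cdot b|_{Q/(T+X)}.
\end{equation}

Let
\[
D(Q)=\{\delta\in F(Q):\delta|_X=0\text{ for all }X\subsetneq Q\}.
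\]
The first identity in \eqref{eq:concat} shows that $D(X)\cdot D(Q/X)\subseteq D(Q)$. Define a linear map $\Delta_X\colon F(Q)\to F(X)\otimes F(Q/X)$ by $b\mapsto b|_X\otimes b|_{Q/X}$ on flags, and write
\[
\Delta_X\delta=\sum_{a\text{ a flag on }X}a\otimes\delta_a.
\]
If $\delta\in D(Q)$, then every $\delta_a$ lies in $D(Q/X)$. This is because $\sum_a a\otimes\delta_a|_{T/X}=\Delta_X(\delta|_T)=0$ for $X\subseteq T\subsetneq Q$.

\begin{defn}
For $A\in\C$, the $\C^\op$-module $\Xi(A)$ is given by
\[
\Xi(A)_S=\bigoplus_{f\in\C(A,S)}F(S/fA).
\]
Isomorphisms act by transport of structure. The restriction of $(f,b)$ to $X\subseteq S$ is $(f,b|_{X/fA})$ if $fA\subseteq X$, and is zero otherwise.
\end{defn}

\begin{lem}\label{lem:proj}
The $R\Aut(S)$-module $\Xi(A)_S$ is finitely generated and projective.
\end{lem}

\begin{proof}
It is a permutation module, so it suffices to show that the stabilizer of $(f,b)$ has invertible order. For sets the stabilizer is trivial. For modules, it acts trivially on $fA$ and on each step of $b$. It is therefore a subgroup of $1+\mathfrak n$, where $\mathfrak n$ consists of the endomorphisms that lower the resulting filtration of $S$. The additive group $\mathfrak n$ is killed by $q$.
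\end{proof}

\subsection{The category $\J$}

We often regard a morphism $A\to B$ as an inclusion and write $B/A$.

\begin{defn}\label{defn:J}
Let $\J$ be the $R$-linear category with the same objects as $\C$ and the following presentation. For each $i\in\C(A,B)$ there are \emph{raising} and \emph{lowering} operators
\[
u_{i,\beta}\colon A\to B\quad(\beta\in F(B/A)^*),\qquad
\partial_{i,\delta}\colon B\to A\quad(\delta\in D(B/A)).
\]
They are linear in $\beta$ and $\delta$, we have $u_{\id,1}=\id$, and $\partial_{i,1}=u_{i^{-1},1}$ if $i$ is invertible. For $A\xrightarrow iB\xrightarrow jC$ we impose
\begin{align}
u_{j,\gamma}u_{i,\beta}&=u_{ji,\,(\beta\otimes\gamma)\Delta_{B/A}},\label{eq:R1}\\
\partial_{i,\delta}\partial_{j,\epsilon}&=\partial_{ji,\,\delta\cdot\epsilon}.\label{eq:R2}
\end{align}
For $B\xleftarrow iA\xrightarrow jC$ we impose
\begin{equation}\label{eq:R3}
u_{j,\gamma}\partial_{i,\delta}=\sum_E\sum_a\partial_{C\to E,\,\delta_a}\;u_{B\to E,\,\gamma_a}.
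\end{equation}
Here $E$ runs over the isomorphism classes of \emph{amalgams}, that is, diagrams $B\to E\leftarrow C$ in $\C$ that agree on $A$ and satisfy $E=B+C$. The index $a$ runs over flags on $(B\cap C)/A$, the intersection being taken in $E$. The element $\delta_a$ lies in $D(B/(B\cap C))=D(E/C)$, and $\gamma_a(c)=\gamma(a\cdot c)$ for a flag $c$ on $C/(B\cap C)=E/B$. Both sums are finite.
\end{defn}

Modules over $\J$ are understood to be $R$-linear functors.

\begin{prop}\label{prop:relations}
The following formulas, in which $B$ is identified with $gB\subseteq S$, make $A\mapsto\Xi(A)$ a functor from $\J$ to $\C^\op$-modules:
\[
u_{i,\beta}(f,b)=\sum_{g\in\C(B,S),\ gi=f}\beta(b|_{B/A})\,(g,b|_{S/B}),\qquad
\partial_{i,\delta}(g,b)=(gi,\delta\cdot b).
\]
\end{prop}

\begin{proof}
The first formula commutes with restriction, by transitivity of induced flags. For the second, restrict to $T\subseteq S$. We may assume $A\subseteq T$, as otherwise both composites vanish. By \eqref{eq:concat}, the element $\delta\cdot b$ restricts to $\delta|_{(T\cap B)/A}\cdot b|_{(T+B)/B}$. This is zero if $B\not\subseteq T$ and is $\delta\cdot b|_{T/B}$ if $B\subseteq T$, as required.

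Relation \eqref{eq:R1} again follows from transitivity, and \eqref{eq:R2} from associativity of concatenation. The left side of \eqref{eq:R3}, applied to $(g,b)$, is a sum over the morphisms $h\colon C\to S$ with $hj=gi$. Amalgams have no nontrivial automorphisms, so such an $h$ is the same as an amalgam $E$ together with a morphism $E\to S$ extending $g$. The two identities in \eqref{eq:concat} show that the term of $h$ is
\[
\sum_a\gamma(a\cdot b|_{E/B})\,(h,\delta_a\cdot b|_{S/E}).
\]
This is also the term of $E\to S$ on the right side.
\end{proof}

\subsection{A normal form}

Let $\J_{\le d}$ be the quotient of $\J$ by the ideal generated by the identities of all objects of length greater than $d$. Observe that $N_S\Xi(A')=\bigoplus_{j\in\C(A',S)}D(S/jA')$. Consider the coinvariants
\[
J_S(A,A')=\big(N_S\Xi(A')\otimes_R\Xi(A)_S^*\big)_{\Aut(S)}.
\]

\begin{prop}\label{prop:normal}
The rule $(j,\delta)\otimes(i,\beta)\mapsto\partial_{j,\delta}u_{i,\beta}$ defines an isomorphism
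\[
\bigoplus_SJ_S(A,A')\longrightarrow\J(A,A'),
\]
where $S$ runs over the isomorphism classes in $\C$. It induces isomorphisms
\[
\bigoplus_{|S|\le d}J_S(A,A')\cong\J_{\le d}(A,A')\cong\Hom_{\le d}(\Xi(A),\Xi(A')).
\]
\end{prop}

\begin{proof}
For $\sigma\in\Aut(S)$, inserting $\partial_{\sigma,1}u_{\sigma,1}=\id$ between the two factors shows that the rule descends to coinvariants. The images contain the generators of $\J$ and are closed under composition by \eqref{eq:R1}--\eqref{eq:R3}. So the first map is surjective.

An element of $J_S(A,A')$ acts through $\Xi(S)$. It therefore acts by zero at all objects of length at most $|S|$ that are not isomorphic to $S$. At $S$, the element $(j,\delta)\otimes(i,\beta)$ acts by
\[
\xi\longmapsto\sum_{\sigma\in\Aut(S)}(i,\beta)(\sigma^{-1}\xi)\cdot\sigma(j,\delta).
\]
Thus evaluation at $S$ is the norm map
\begin{equation}\label{eq:norm}
J_S(A,A')\longrightarrow\Hom_{\Aut(S)}(\Xi(A)_S,N_S\Xi(A')),
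\end{equation}
and this is bijective by Lemma~\ref{lem:proj}.

We deduce that $\bigoplus_{|S|\le d}J_S(A,A')\to\Hom_{\le d}(\Xi(A),\Xi(A'))$ is bijective. For injectivity, evaluate at a shortest $S$ whose component is nonzero. For surjectivity, a map that vanishes in lengths less than $n$ takes values in $N_S\Xi(A')$ at objects of length $n$. Using \eqref{eq:norm}, we subtract elements of the $J_S(A,A')$ with $|S|=n$ to make it vanish there too, and continue.

Letting $d$ grow proves that the first map is injective. Finally, the ideal defining $\J_{\le d}$ contains $J_S(A,A')$ for $|S|>d$, and it acts by zero in lengths at most $d$. So it is the sum of these $J_S(A,A')$.
\end{proof}

For $\FI$, this says that $\J_{\le d}=\FJ_{\le d}$, and that $\FJ$ is the completion of $\J$ obtained by replacing the direct sum by a product.

\begin{rem}
It is not enough to kill the objects of length exactly $d+1$, as is asserted in the arXiv version of \cite{PW}. In Example~\ref{ex:quadratic}, every composite $0\to1\to0$ is a multiple of $\partial u'u=0$, whereas $\partial v\ne0$ in $\J_{\le2}$. We do not use that assertion.
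\end{rem}

\begin{cor}\label{cor:Groth}
The locally nilpotent $\J$-modules form a Grothendieck category $\W$, generated by the modules $\J_{\le d}(A,-)$.
\end{cor}

\begin{proof}
Local nilpotence passes to submodules, quotients and direct sums. Suppose that $w\in W_A$ is killed by the raising operators with target of length greater than $d$. Then it is killed by $J_S(A,-)$ for $|S|>d$, so it generates a quotient of $\J_{\le d}(A,-)$.
\end{proof}

\subsection{The case of $\FI$}

\begin{prop}\label{prop:SL}
For $\C=\FI$, a $\J$-module is the same as a shuffle--Lie module, and the two notions of local nilpotence agree.
\end{prop}

\begin{proof}
We first recall the classical basis of $D(I)$, which is also used in \cite{PW}. Totally order the nonempty subsets $K\subseteq I$, and choose a basis of each $\Lie(K)$. By the Poincar\'e--Birkhoff--Witt theorem \cite{Re}, the increasing products of basis elements, taken over the set partitions of $I$, form a basis of $F(I)$. Restriction to $I\setminus s$ substitutes $1$ for the letter $s$. It kills the products in which $\{s\}$ is not a block and sends the others to distinct basis elements. Hence the products without singleton blocks form a basis of $D(I)$.

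Let $\mathcal L$ be the $R$-linear category presented by the bijections, operators and relations of Definition~\ref{defn:SL}. Send a bijection $\sigma$ to $u_{\sigma,1}$. For the inclusion $i\colon A\to A\sqcup I$, send $u_w$ to $u_{i,\beta}$ with $\beta$ the indicator function of $w$, and send $\partial_x$ to $\partial_{i,x}$. Naturality, \eqref{eq:S1} and \eqref{eq:S2} follow from \eqref{eq:R1} and \eqref{eq:R2}.

Lie elements are primitive \cite{Re}, so $\Delta_Kx=0$ unless $K=\emptyset$ or $K=I$. In \eqref{eq:R3}, the amalgam with $K=\emptyset$ contributes $\partial_xu_w$. The amalgams with $K=I$ correspond to injections of $I$ into the alphabet of $w$, and they contribute $\sum_vx_vu_{w''}\sigma_v$. This proves \eqref{eq:S3}, so we have a functor $\mathcal L\to\J$.

Relation \eqref{eq:S2} rewrites any product $\partial_{x_1}\cdots\partial_{x_r}$ in $\mathcal L$ in terms of increasing products of basis elements. The coefficients are those of $x_1\cdots x_r$ in the basis of $D(I)$. There is therefore a linear map $\delta\mapsto\partial_\delta$ on $D(I)$ with $\partial_{x_1\cdots x_r}=\partial_{x_1}\cdots\partial_{x_r}$, and it is natural for bijections. This lifts the isomorphism of Proposition~\ref{prop:normal} to a map $\bigoplus_SJ_S(A,A')\to\mathcal L(A,A')$.

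The lift is surjective. After relabeling to make alphabets disjoint, \eqref{eq:S3} moves every lowering operator to the left of every raising operator, up to terms with fewer lowering operators. Then \eqref{eq:S1} combines the raising operators. It follows that $\mathcal L\to\J$ is an isomorphism. The $u_w$ span the raising operators up to bijections, which gives the last assertion.
\end{proof}

\begin{prop}\label{prop:minimal}
Let $R\ne0$. If all $u_w$ of one length $k\ge1$, or all $\partial_x$ of one length $k\ge2$, are omitted, then the remaining operators and the bijections do not generate $\FJ_{\le k}$.
\end{prop}

\begin{proof}
Let $|I|=k$. A composite from $\emptyset$ to $I$ begins with some $u_w$ with $w$ nonempty. By primitivity, a nonzero element of $\Lie(I)\subseteq\Xi(\emptyset)_I$ is killed by all such $u_w$ of length other than $k$. It is not killed by those of length $k$.

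A composite from $I$ to $\emptyset$ ends with some $\partial_x$. If $x$ has length other than $k$, its image in $\Xi(\emptyset)_I$ lies in the span of the products $y\cdot b$, where $y$ is a Lie element of length $j$ with $2\le j<k$. Let one letter $s\in I$ act on the divided power algebra in $t$ by multiplication with $t^{(k-1)}$, and let the other letters act by $d/dt$. Then $y$ acts as a multiple of $t^{(k-j)}$. So the functional $z\mapsto(z\cdot1)|_{t=0}$ kills every such $y\cdot b$. It takes the value $\pm1$ on a left-normed bracket on $I$ that starts with $s$, and this bracket is in the image of a lowering operator of length $k$.
\end{proof}

\section{Flasque modules}

In this section we show that $Y$ and the modules $\Xi(A)$ determine each other under direct sums and summands.

\subsection{Extending and splitting maps}

\begin{defn}
A $\C^\op$-module $Z$ is \emph{flasque} if $Z_S\to L_SZ$ is surjective for all $S$. It has \emph{projective values} if each $Z_S$ is projective over $R\Aut(S)$. It is \emph{tilting} if it has both properties. For $X\subseteq S$, a \emph{clean extension} of $\nu\in Z_X$ is an element $\tilde\nu\in Z_S$ with $\tilde\nu|_X=\nu$ and $\tilde\nu|_T=0$ whenever $T\not\supseteq X$.
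\end{defn}

\begin{lem}\label{lem:clean}
Suppose that, for all $X\subseteq S$, every element of $N_XZ$ has a clean extension to $S$. Then $Z$ is flasque.
\end{lem}

\begin{proof}
Let $(z_X)\in L_SZ$, and list the proper subobjects of $S$ by increasing length. If $X$ is the first with $z_X\ne0$, then $z_X\in N_XZ$. Subtracting the image of a clean extension of $z_X$ makes this entry zero and leaves the earlier entries zero. Repeat.
\end{proof}

\begin{lem}\label{lem:extend}
If $Z$ has projective values and $Z'$ is flasque, then the restriction map $\Hom(Z,Z')\to\Hom_{\le d}(Z,Z')$ is surjective.
\end{lem}

\begin{proof}
Take one object $S$ in each isomorphism class of length $d+1$. Lift the composite $Z_S\to L_SZ\to L_SZ'$ equivariantly along the surjection $Z'_S\to L_SZ'$. This extends the map to length $d+1$, and we continue by induction.
\end{proof}

Call $\kappa\in N_SZ$ \emph{unimodular} if some $R\Aut(S)$-linear map $Z_S\to R\Aut(S)$ sends it to $1$.

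\begin{lem}\label{lem:summand}
Let $(Z^\alpha)$ be a family of tilting modules such that, for each $S$, some $N_SZ^\alpha$ contains a unimodular element. Then every tilting module $Z$ is a summand of a direct sum of copies of the $Z^\alpha$.
\end{lem}

\begin{proof}
Let $\nu\in N_SZ$, and let $\kappa\in N_SZ^\alpha$ be unimodular. There is an equivariant map $Z^\alpha_S\to N_SZ$ with $\kappa\mapsto\nu$. Taking zero at the other isomorphism classes gives an element of $\Hom_{\le|S|}(Z^\alpha,Z)$, which extends by Lemma~\ref{lem:extend}. Sum these maps over all $S$ and $\nu$. We obtain a map $Z'\to Z$, with $Z'$ a direct sum of copies of the $Z^\alpha$, that is surjective on every $N_S$. Since $Z'$ is flasque, the map
\[
Z'_S\longrightarrow L_SZ'\times_{L_SZ}Z_S
\]
is surjective. A section of $Z'\to Z$ in lengths less than $|S|$ defines an equivariant map from $Z_S$ to this fiber product. Lifting it by projectivity extends the section to $S$. Induction on length gives a section everywhere.
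\end{proof}

\subsection{The modules $\Xi(A)$ and $Y$}

\begin{prop}\label{prop:Xi}
Each $\Xi(A)$ is tilting, and $N_A\Xi(A)$ contains a unimodular element.
\end{prop}

\begin{proof}
Lemma~\ref{lem:proj} gives projective values. For $X\subseteq S$, fix a flag $b$ on $S/X$ and put $(f,a)\cdot b=(f,a\cdot b)$. By \eqref{eq:concat}, every $\nu\in\Xi(A)_X$ satisfies
\[
(\nu\cdot b)|_T=\nu|_{T\cap X}\cdot b|_{(T+X)/X}.
\]
So $\nu\cdot b$ is a clean extension when $\nu\in N_X\Xi(A)$, and Lemma~\ref{lem:clean} applies. Finally, $N_A\Xi(A)=\Xi(A)_A=R\Aut(A)$.
\end{proof}

For an object $B$ and a $\Lambda$-module $V$, we regard $B\oplus V$ as an object, using in case (iii) the form pulled back from $B$.

\begin{prop}\label{prop:Y}
The module $Y$ is tilting, and every $N_SY$ contains a unimodular element.
\end{prop}

\begin{proof}
The group $\Aut(S)$ acts freely on embeddings, so $Y$ has projective values.

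The unimodular element is an alternating sum of the kind that appears in the construction of Specht modules. Let $\mathcal M$ be the set of maximal proper subobjects of $S$. In cases (ii) and (iii), embed $S\oplus\bigoplus_{X\in\mathcal M}S/X$ in $\Omega$. For $I\subseteq\mathcal M$, let $x_I\colon S\to\Omega$ have first component the identity, and $X$-component the projection if $X\in I$ and zero otherwise. In case (i), embed $S\sqcup S$, and let $x_I$ send $s$ to the second copy exactly when $S\setminus s\in I$. Put $\kappa=\sum_I(-1)^{\#I}x_I$. On any $X\in\mathcal M$ its terms cancel in pairs, so $\kappa\in N_SY$. Only $x_\emptyset$ has image $x_\emptyset S$, so projecting to the orbit of $x_\emptyset$ shows that $\kappa$ is unimodular.

It remains to extend $\nu\in N_XY$ cleanly to $S\supseteq X$. In case (i), fix an injection of $S/X$ into $\Omega$ that avoids the images of all embeddings $x$ occurring in $\nu$, and use it to extend each $x$ to an embedding $\tilde x$. In case (ii), all $x$ occurring in $\nu$ land in some $(\Lambda^*)^n$. Fix a map $\pi$ with kernel $X$ from $S$ to the remaining summands of $\Omega$. Let $\tilde x$ be the average of the embeddings $x'+\pi$, over all homomorphisms $x'\colon S\to(\Lambda^*)^n$ extending $x$. As $(\Lambda^*)^n$ is injective, such $x'$ exist, and $x'|_T$ is equidistributed over the extensions of $x|_{T\cap X}$ to $T$.

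In both cases, $\tilde x|_X=x$, and $\tilde x|_T$ depends only on $x|_{T\cap X}$. Extending linearly gives a clean extension of $\nu$. Case (iii) is Lemma~\ref{lem:forms} below.
\end{proof}

\subsection{Spaces with a form}

In case (iii), the new vectors must have prescribed pairings with $xX$, and these conditions depend on $x$. We can remove the dependence at the cost of perturbing $x$. An induction will then remove the perturbation.

Fix $X\subseteq S$, and let $\pi\colon S\to Q=S/X$ be the projection. For $\mu\in Y(B)_X$ and $c$ in the free $R$-module $R\Hom(X,V)$, define $\mu\otimes c\in Y(B\oplus V)_X$ by extending $x\otimes\phi=(x,\phi)$ bilinearly. For $A\subseteq X$, let $\upsilon_A\in R\Hom(X,Q^\vee)$ be the average of the maps that vanish on $A$.

\begin{lem}\label{lem:average}
Let $B$ be nondegenerate, let $A\subseteq X$, and fix $a\in\C(A,B)$. To each $x\in\C(X,B)$ extending $a$ one can assign $\tilde x\in Y(B\perp H(Q))_S$ so that:
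\begin{enumerate}
\item if $A\subseteq T$ and $T+X=S$, then $\tilde x|_T$ depends only on $x|_{T\cap X}$;
\item $\tilde x|_X=x\otimes\upsilon_A$, where we use $B\oplus Q^\vee\subseteq B\perp H(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $T$ as in (1), let $\E_T$ be the set of form-preserving maps
\[
(x',\pi,y)\colon T\to B\oplus Q\oplus Q^\vee=B\perp H(Q)
\quad\text{with}\quad x'|_{T\cap X}=x|_{T\cap X},\quad y|_A=0.
\]
These maps are injective, and $\E_T$ depends only on $x|_{T\cap X}$.

The form is preserved when $[\beta_y]$ equals the difference $\eta$ between the form of $T$ and the pullback along $x'$ of the form of $B$. The form $\eta$ vanishes on $T\cap X$. By \eqref{eq:hyp} for $T/A$, a suitable $y$ exists exactly when $\eta$ descends to $T/A$. This means that
\[
\langle as,x't\rangle=\langle s,t\rangle\qquad(s\in A,\ t\in T).
\]
The condition already holds for $t\in T\cap X$. Since $B$ is nondegenerate, it can be met on a complement of $T\cap X$ in $T$. So the possible $x'$ form a torsor under $\Hom(Q,(aA)^\perp)$.

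Given $x'$, the restriction of $y$ to $T\cap X$ is determined by
\begin{equation}\label{eq:y}
y(s)(\pi t)=\langle s,t\rangle-\langle xs,x't\rangle\qquad(s\in T\cap X,\ t\in T),
\end{equation}
because $\pi T=Q$. The possible $y$ therefore form a torsor under the group of $z\in\Hom(Q,Q^\vee)$ with $[\beta_z]=0$ on $Q$. Neither group depends on $T$, so restriction $\E_S\to\E_T$ is a bijection. Define $\tilde x$ to be the average of $\E_S$. This gives (1).

For (2), take $T=S$ in \eqref{eq:y}. Adding $h\in\Hom(Q,(aA)^\perp)$ to $x'$ subtracts the map $s\mapsto\langle xs,h(-)\rangle$ from $y|_X$. Every element of $\Hom(X/A,Q^\vee)$ has this form, because $B$ is nondegenerate and $x$ is injective. So $y|_X$ is equidistributed over $\Hom(X/A,Q^\vee)$.
\end{proof}

\begin{lem}\label{lem:forms}
In case (iii), every element of $N_XY$ has a clean extension to $S$.
\end{lem}

\begin{proof}
Let $p$ be the characteristic of $\Lambda$. Adjoining a root of the $p$th cyclotomic polynomial gives an $R$-algebra with an $R$-linear retraction to $R$. Applying the retraction to coefficients preserves clean extensions. We may thus assume that $R$ contains such a root, and use $R$-valued characters of elementary abelian $p$-groups.

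For a character $\theta$ of the additive group $\Hom(X,V)$, put
\[
c_\theta=\frac1{\#\Hom(X,V)}\sum_\phi\theta(\phi)[\phi]\in R\Hom(X,V).
\]
The \emph{support} of $\theta$ is the smallest $A\subseteq X$ such that $\theta$ is trivial on $\Hom(X/A,V)$. It exists because $\Lambda$ is semisimple, so that $\Hom(X/A,V)+\Hom(X/A',V)=\Hom(X/(A\cap A'),V)$. Let $\tilde c_\theta\in R\Hom(S,V)$ be defined in the same way from the character $\phi\mapsto\theta(\phi|_X)$. Then $\tilde c_\theta|_X=c_\theta$. By orthogonality, $\tilde c_\theta|_T=0$ if $T$ does not contain the support.

\emph{Claim.} Let $\theta$ have support $A$, and let $\mu\in Y(B)_X$ satisfy $\mu|_{X'}=0$ whenever $A\subseteq X'\subsetneq X$. Then the image of $\mu\otimes c_\theta$ in $Y_X$, under any embedding $B\oplus V\to\Omega$, has a clean extension.

The case $V=0$ is the lemma. By transitivity of $G$, the choice of embedding does not matter. We prove the claim by downward induction on $A$, for all $B$ and $V$ at once.

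Enlarge $B$ to be nondegenerate. Sort the terms of $\mu$ by their restriction to $A$. Each part still satisfies the hypothesis, so we may assume that all terms extend one embedding $a$. Lemma~\ref{lem:average} then gives $\tilde\mu$ by linearity. Consider
\[
\tilde\mu\otimes\tilde c_\theta\in Y\big((B\perp H(Q))\oplus V\big)_S.
\]
This vanishes on every $T\not\supseteq X$. If $A\not\subseteq T$, the second factor vanishes. If $A\subseteq T$, add to $T$ a complement of $T+X$, which does not change $T\cap X$. The first factor then vanishes by Lemma~\ref{lem:average}(1), since $\mu|_{T\cap X}=0$. By Lemma~\ref{lem:average}(2), we have found a clean extension of $\mu\otimes\upsilon_A\otimes c_\theta$.

We want one for $\mu\otimes[0]\otimes c_\theta$. Fourier inversion gives $[0]-\upsilon_A=\sum c_{\theta'}$, summed over the characters $\theta'$ of $\Hom(X,Q^\vee)$ whose support is not contained in $A$. For each of these, $c_{\theta'}\otimes c_\theta$ belongs to a character of $\Hom(X,Q^\vee\oplus V)$ whose support strictly contains $A$. So $\mu\otimes c_{\theta'}\otimes c_\theta$ has a clean extension by induction. When $A=X$ the sum is empty. Adding the clean extensions proves the claim.
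\end{proof}

Lemma~\ref{lem:summand} and Propositions~\ref{prop:Xi} and~\ref{prop:Y} now give the goal of this section.

\begin{cor}\label{cor:add}
Every tilting module, and in particular every $\Xi(A)$, is a summand of a direct sum of copies of $Y$. Conversely, $Y$ is a summand of a direct sum of modules $\Xi(A)$.
\end{cor}

\section{The category of tails}

\subsection{The equivalence}

Write $\Xi_S$ for the $\J$-module $\Xi(-)_S$. It vanishes in lengths greater than $|S|$, so it belongs to $\W$. We check the hypotheses of Theorem~\ref{thm:GP} for these objects.

\begin{prop}\label{prop:generate}
For each $d$ there is $S\in\D$ such that every $\J_{\le d}(A,-)$ is a quotient of a finite direct sum of copies of $\Xi_S$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:add}, there is a split injection from $\Xi(A)$ to a direct sum of copies of $Y$. In lengths at most $d$, the module $\Xi(A)$ has finitely many generators. In that range, the injection therefore lands in $Y(S)^r$ for some $r$ and some $S=S_n$, and it is still split. One $S$ serves for all $A$ with $|A|\le d$. We obtain surjections of $\J$-modules
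\[
\Xi_S^r=\Hom(Y(S)^r,\Xi(-))\twoheadrightarrow\Hom_{\le d}(Y(S)^r,\Xi(-))\twoheadrightarrow\Hom_{\le d}(\Xi(A),\Xi(-)).
\]
The first is surjective by Lemma~\ref{lem:extend}, since $Y(S)$ has projective values. The last module is $\J_{\le d}(A,-)$ by Proposition~\ref{prop:normal}.
\end{proof}

\begin{prop}\label{prop:full}
The natural map $R\,\C(T,S)\to\Hom_\J(\Xi_S,\Xi_T)$ is bijective.
\end{prop}

\begin{proof}
Let $\eta\colon\Xi_S\to\Xi_T$ be a map of $\J$-modules. By Proposition~\ref{prop:normal}, any map $\Xi(A)\to\Xi(A')$ agrees at $S$ and $T$ with a morphism of $\J$, so it commutes with $\eta$. Hence $\eta$ extends uniquely to a natural map $\eta_Z\colon Z_S\to Z_T$ on all summands $Z$ of direct sums of the $\Xi(A)$. By Corollary~\ref{cor:add}, the map $\eta_Y$ is defined and determines $\eta$. It is $G$-equivariant by naturality.

Fix an embedding $x\colon S\to\Omega$. By transitivity, $\eta_Y$ is determined by $\eta_Y(x)$. This is a finite combination of embeddings $y\colon T\to\Omega$, and it is fixed by the stabilizer $G_x$.

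If $yT\not\subseteq xS$, then $y$ has an infinite $G_x$-orbit. This is clear for sets. For modules, put $B=xS+yT$ and extend the inclusion of $B$ to an embedding of $B\oplus(B/xS)^n$ in $\Omega$. The graphs of the $n$ projections $B\to B/xS$ give embeddings of $B$ that fix $xS$ and differ on $yT$. By transitivity, the orbit has at least $n$ elements for every $n$.

Only embeddings into $xS$ can therefore occur in $\eta_Y(x)$. Thus $\eta_Y$, and with it $\eta$, is induced by a unique element of $R\,\C(T,S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $q$ is invertible]
By Corollary~\ref{cor:Groth} and Proposition~\ref{prop:generate}, the objects $\Xi_S$ with $S\in\D$ generate $\W$. By Proposition~\ref{prop:full}, the full subcategory they span is the linearization of $\D^\op$. Theorem~\ref{thm:GP} thus applies to the functor $W\mapsto(S\mapsto\Hom_\J(\Xi_S,W))$ from $\W$ to $\D$-modules. Its left adjoint is $M\mapsto M\otimes_\D\Xi(-)$. This takes values in $\W$, because $M\otimes_\D\Xi(-)$ is a quotient of a direct sum of modules $\Xi_S$.

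By Corollary~\ref{cor:add}, all $M\otimes_\D\Xi(A)$ vanish if and only if $M\otimes_\D Y$ does. By \eqref{eq:torsion}, the kernel of the left adjoint is the category of torsion modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FI}]
Take $\D=\C=\FI$ in the case just proved, and apply Propositions~\ref{prop:normal} and~\ref{prop:SL}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
If $M$ is generated in lengths at most $d$, its tail invariants vanish in greater lengths. Conversely, suppose that $W$ vanishes in large lengths. Applying Proposition~\ref{prop:generate} twice presents $W$ as the cokernel of a map from a sum of copies of some $\Xi_{S'}$ to a sum of copies of some $\Xi_S$. Since $\Xi_{S'}$ is finitely generated, Proposition~\ref{prop:full} shows that this comes from a map of free $\D$-modules. Its cokernel has tail $W$, which proves (1).

If $M$ is finitely generated, its $\J$-module is a quotient of a finite sum of modules $\Xi_S$. Over a field, these have finite length. A simple object of $\W$ is a quotient of some $\J_{\le e}(A,-)$, so there is a largest length $d$ in which it is nonzero. The simple $\J_{\le d}$-modules that are nonzero in length $d$ correspond, by restriction, to the simple modules over the full subcategory of $\J_{\le d}$ on the objects of length $d$. By Proposition~\ref{prop:normal}, this subcategory is the linearized groupoid of isomorphisms. This proves (2).
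\end{proof}

\subsection{Necessity of inverting $q$}\label{sec:necessary}

The obstruction is the well-known infinite filtration of a modular group algebra.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $q$ is not invertible]
We are in case (ii) or (iii), and $R$ has a residue field $k$ whose characteristic $p$ divides $q$. Choose $S\in\D$ containing a copy of every object whose underlying module is cyclic. The module $P=k\D(S,-)$ has tail invariants $k\otimes\Xi_S$, a $\J$-module of finite length. It suffices to show that the tail of $P$ has infinite length.

Let $M_T=k[T]$ be the group algebra of the additive group of $T$. The elements of $S$ define a map $P^{\#S}\to M$. It is surjective after passing to the colimit over $\Omega$, so its cokernel is torsion by \eqref{eq:torsion}. The powers of the augmentation ideals are submodules of $M$, and their colimits are the powers $I^n$ of the augmentation ideal of $k[\Omega]$. The group $\Omega$ surjects onto $(\Z/p)^n$, whose augmentation ideal is nilpotent with nonzero $n$th power. Hence $I^n\ne I^{n+1}$ for all $n$. So the tail of $M$, and therefore that of $P$, has infinite length.
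\end{proof}

\section{High degrees of $\VI$-modules}

In this section $\C=\VI$. We use coefficients $\Bbbk=\Z[1/q]$ for all $\VI^\op$-modules and write $Y(n)=Y(\F_q^n)$. We need one result of Gan--Li.

\begin{thm}[{\cite[Section 4]{GL}}]\label{thm:GL}
Over a noetherian ring in which $q$ is invertible, a finitely generated $\VI$-module with generators in degrees $\le a$ and relations in degrees $\le b$ has no nonzero torsion element in any degree $n\ge a+b$.
\end{thm}

\begin{lem}\label{lem:range}
If $\dim S=k$ and $n\ge2k-1$, then $Y(n)_S\to L_SY(n)$ is surjective.
\end{lem}

\begin{proof}
We may assume $k\ge1$. Let $M$ be the cokernel of the restriction map $\Bbbk\VI(S,-)\to\bigoplus_X\Bbbk\VI(X,-)$, where $X$ runs over the hyperplanes of $S$. An element of $L_SY(n)$ defines a class in $M_n$, which vanishes exactly when the element lifts. The class is torsion because $Y$ is flasque. Apply Theorem~\ref{thm:GL} with $a=k-1$ and $b=k$.
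\end{proof}

\begin{lem}\label{lem:Theta}
For each $\ell$ there is a flasque $\VI^\op$-module $\Theta(\ell)$ that vanishes in dimensions less than $\ell$ and is free of rank one over $\Bbbk\GL_k(\F_q)$ in each dimension $k\ge\ell$.
\end{lem}

\begin{proof}
For $\dim S\ge\ell$, let $\Theta(\ell)_S$ be free on the ordered bases of the dual space $S^*$. To restrict a basis to $T\subseteq S$, restrict each functional and delete those that become linear combinations of later ones. If one of the first $\ell$ functionals is deleted, declare the result to be zero. This rule is transitive.

For $X\subseteq S$, fix an ordered basis $\mu$ of $(S/X)^*\subseteq S^*$. For an ordered basis $\lambda$ of $X^*$, let $\tilde\lambda$ be the average of the bases $(\lambda',\mu)$, where $\lambda'$ runs over the lifts of $\lambda$ to $S^*$. On restriction to $T$, the surviving members of $\mu$ form a basis of $(T/(T\cap X))^*$. So $\lambda'_i$ survives exactly when $\lambda_i$ survives restriction to $T\cap X$. The tuple of surviving $\lambda'_i|_T$ is equidistributed over all lifts of the surviving $\lambda_i|_{T\cap X}$. Thus $\tilde\lambda|_T$ is a linear function of $\lambda|_{T\cap X}$, and $\tilde\lambda|_X=\lambda$. Apply Lemma~\ref{lem:clean}.
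\end{proof}

The last ingredient is a standard consequence of the stable range condition.

\begin{lem}\label{lem:cancel}
Let $\Gamma$ be the group ring over $\Bbbk$ of a finite group, and let $c\ge2$. Given surjections of $\Gamma$-modules $\alpha\colon\Gamma^{t+c}\to L$ and $\beta\colon\Gamma^t\to L$, there is an isomorphism $\Gamma^{t+c}\cong\Gamma^t\oplus\Gamma^c$ that identifies $\alpha$ with $(\beta,0)$.
\end{lem}

\begin{proof}
Since $\Gamma$ is finite over a noetherian ring of dimension one, it has stable rank at most two \cite{Ba}. That is, if $(a_1,\dots,a_r,a)$ is unimodular and $r\ge2$, then adding suitable multiples of $a$ makes $(a_1,\dots,a_r)$ unimodular. It follows that $\GL_r(\Gamma)$ is transitive on unimodular vectors for $r\ge3$, and that stably free modules of rank at least two are free \cite{Ba}.

Write $\alpha=\beta\alpha'$ and $K=\ker\beta$, so that $\im\alpha'+K=\Gamma^t$. We claim that adding a map into $K$ makes $\alpha'$ surjective. The case $t=0$ is trivial. For $t\ge1$, the stable rank condition lets us first make the last coordinate of $\alpha'$ surjective. After changing the basis of the source, one basis vector maps to an element $v$ with last coordinate $1$. The claim follows by induction, applied to the other basis vectors and to $\Gamma^t/\Gamma v\cong\Gamma^{t-1}$.

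Once $\alpha'$ is surjective, it splits. Its kernel is stably free of rank $c$, and so it is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VI}]
Put $A_\ell(M)=M\otimes_\VI\Theta(\ell)$, with the $R$-module structure coming from $M$. The module $\Theta(\ell)$ is tilting. By Corollary~\ref{cor:add}, the functor $A_\ell$ is a summand of a sum of copies of $\colim M_n$. It is therefore exact and kills torsion modules.

Let $n\ge2d$, and put
\[
c_\ell=\binom n\ell_q-\binom n{\ell-1}_q,\qquad Z=\bigoplus_{\ell=0}^d\Theta(\ell)^{\oplus c_\ell}.
\]
For $1\le k\le d$, the ratio $\binom nk_q/\binom n{k-1}_q=(q^{n-k+1}-1)/(q^k-1)$ exceeds $q$, so $c_k\ge2$.

We construct an isomorphism $Y(n)\cong Z$ in dimensions at most $d$. In dimension zero, both modules are $\Bbbk$. Suppose that the isomorphism is defined in dimensions less than $k$, and let $S=\F_q^k$ and $\Gamma=\Bbbk\GL_k(\F_q)$. It identifies $L_SY(n)$ with $L_SZ$; call this module $L$. With $t=\binom n{k-1}_q$, we have $Y(n)_S\cong\Gamma^{t+c_k}$ and $Z_S\cong\Gamma^t\oplus\Gamma^{c_k}$. Both surject onto $L$, by Lemmas~\ref{lem:range} and~\ref{lem:Theta}. The summand $\Gamma^{c_k}$ comes from $\Theta(k)$, so it maps to zero. Lemma~\ref{lem:cancel} extends the isomorphism to dimension $k$.

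Since $M$ is presented in degrees $\le d$, its tensor product with a $\VI^\op$-module depends only on the restriction of that module to dimensions at most $d$. Therefore
\[
M_n=M\otimes_\VI Y(n)\cong M\otimes_\VI Z=\bigoplus_{\ell=0}^dA_\ell(M)^{\oplus c_\ell}.\qedhere
\]
\end{proof}

\begin{thebibliography}{AFM}

\bibitem[AFM]{AFM} M. Aguiar, W. Ferrer Santos and W. Moreira, \emph{The Heisenberg product: from Hopf algebras and species to symmetric functions}, S\~ao Paulo J. Math. Sci. \textbf{11} (2017).

\bibitem[Ar]{Ar} K. Arro, \emph{FI-calculus and representation stability}, arXiv:2306.13597.

\bibitem[Ba]{Ba} H. Bass, \emph{K-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964).

\bibitem[BS]{BS} J. Brundan and C. Stroppel, \emph{Semi-infinite highest weight categories}, Mem. Amer. Math. Soc. \textbf{293} (2024).

\bibitem[CEF]{CEF} T. Church, J. S. Ellenberg and B. Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015).

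\bibitem[Ga]{Ga} K. Ganapathy, \emph{Axiomatics for generic categories in positive characteristic}, arXiv:2609.00302.

\bibitem[GL]{GL} W. L. Gan and L. Li, \emph{Bounds on homological invariants of VI-modules}, Michigan Math. J. \textbf{69} (2020); arXiv:1710.10223.

\bibitem[GLX]{GLX} W. L. Gan, L. Li and C. Xi, \emph{An application of Nakayama functor in representation stability theory}, arXiv:1710.05493.

\bibitem[Ku]{Ku} N. J. Kuhn, \emph{Generic representations of the finite general linear groups and the Steenrod algebra: I}, Amer. J. Math. \textbf{116} (1994).

\bibitem[Na]{Na} R. Nagpal, \emph{VI modules in non-describing characteristic, Part II}, arXiv:1810.04592.

\bibitem[PS]{PS} A. Putman and S. V Sam, \emph{Representation stability and finite linear groups}, Duke Math. J. \textbf{166} (2017).

\bibitem[PW]{PW} P. Patzt and J. D. Wiltshire-Gordon, \emph{On the tails of FI-modules}, arXiv:1909.09729.

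\bibitem[Re]{Re} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Ri]{Ri} C. M. Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991).

\bibitem[SS]{SS} S. V Sam and A. Snowden, \emph{GL-equivariant modules over polynomial rings in infinitely many variables}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[YBK]{YBK} J. Yang, M. Boja\'nczyk and B. Klin, \emph{The finite length property of the Rado graph and friends}, arXiv:2605.21681.

\end{thebibliography}

\end{document}
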